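# Levi subalgebras of affine Yangians of type A: kernels, centralizers, and blocks of size two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $m,n\ge3$, Ueda constructed a homomorphism from $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}(n))\otimes Y_{\hbar,\varepsilon+n\hbar}(\widehat{\mathfrak{sl}}(m))$ to the completion of $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}(m+n))$. We extend it to $m,n\ge2$. For every $\hbar\neq0$ and every $\varepsilon$, we determine its kernel and the centralizer of each factor. We also compute the kernels of the evaluation map and of the affine Olshanski maps at nonzero level.

## 1. Results

Fix $\hbar\in\mathbb C^\times$ and write $Y_n(\varepsilon)=Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}(n))$. Throughout, $N\ge3$, $Y=Y_N(\varepsilon)$, and $\widetilde Y$ is the degreewise completion of $Y$.

### Previous results

For $m,n\geq3$ and $N=m+n$, Ueda [U1, U2] constructed homomorphisms $\Psi_1:Y_n(\varepsilon)\to\widetilde Y$ and $\Psi_2:Y_m(\varepsilon+n\hbar)\to\widetilde Y$. The main theorem of [U2] says that their images commute. He extended this to affine super Yangians in [U3]. Commuting subalgebras of quantum toroidal algebras were constructed earlier in [FJMM].

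Both [U2] and [U3] state the expectation that the affine analogues of Olshanski's maps embed the affine Yangian in a limit of centralizer algebras. The problem of finding the kernel of the evaluation map is raised in [U4]. To my knowledge, the kernel of $\Psi_1\otimes\Psi_2$ and the centralizers of its factors have not been determined.

### New results

Write $x(k)=xt^k$. Let $c$ be the central element of $\widehat{\mathfrak{sl}}_n$, and define the linear map $T$ on its Cartan subalgebra by $T(h_i)=H_{i,1}-\frac\hbar2h_i^2$.

A *block* is an interval $B=\{L+1,\dots,L+n\}\subset\{1,\dots,N\}$. Let $I_B=\sum_{i\in B}E_{ii}$, and let $\mathfrak h_B$ be the space of traceless diagonal matrices supported on $B$.

**Theorem A (embeddings).** For every block of size $n\ge2$, the inclusion $\widehat{\mathfrak{sl}}_n=\widehat{\mathfrak{sl}}(B)\subset\widehat{\mathfrak{sl}}_N$ extends to an injective homomorphism $\Psi_B:Y_n(\varepsilon+L\hbar)\to\widetilde Y$ such that, for $h\in\mathfrak h_B$,
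$$\Psi_B(T(h))=T(h)+\hbar\sum_{i\in B}\sum_{s\ge1}h_{ii}\Big(\sum_{p<B}E_{pi}(-s)E_{ip}(s)-\sum_{p>B}E_{ip}(-s)E_{pi}(s)\Big).\tag{1}$$
The images $A_B$ for disjoint blocks commute.

Formula (1) recovers Ueda's maps. The new assertions are injectivity and the case $n=2$.

**Theorem B (kernel).** Let $N=n_1+\dots+n_q$ with all $n_a\ge2$, and put $\varepsilon_a=\varepsilon+(n_1+\dots+n_a)\hbar$, so that $\varepsilon_0=\varepsilon$. The product of the maps $\Psi_B$,
$$Y_{n_1}(\varepsilon_0)\otimes_{\mathbb C[c]}\cdots\otimes_{\mathbb C[c]}Y_{n_q}(\varepsilon_{q-1})\longrightarrow\widetilde Y,$$
is injective if and only if $\varepsilon_1\cdots\varepsilon_{q-1}\ne0$.

Suppose $\varepsilon_a=0$ with $1\le a<q$; there is at most one such $a$. Then, for $b=a,a+1$, the centre of the $b$-th factor is the polynomial ring in $c$ and the elements $Z^b_{k,r}$ ($k\in\mathbb Z$, $r\ge1$) defined in (18). The kernel is generated by the differences $Z^{a+1}_{k,r}-Z^a_{k,r}$.

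In particular, the kernel of Ueda's map is $(c\otimes1-1\otimes c)$ exactly when $\varepsilon+n\hbar\neq0$.

**Theorem C (centralizers).** Split $\{1,\dots,N\}$ into blocks $B_1<B_2$ of sizes $n,m\ge2$, and put $\omega=I_{B_1}/n-I_{B_2}/m$.

1. If $\varepsilon\ne0$, the centralizer of $A_{B_1}$ in $\widetilde Y$ is the closure of $A_{B_2}[\omega]$.
2. If $\varepsilon+N\hbar\ne0$, the centralizer of $A_{B_2}$ in $\widetilde Y$ is the closure of $A_{B_1}[\omega]$.

At the excluded parameter, each statement holds once the centre of $Y$ is also adjoined.

For $n\ge2$, $L\geq0$ and $L+n\ge3$, define the Olshanski map
$$\pi_L:\ Y_n(\varepsilon)\xrightarrow{\ \Psi_{\{L+1,\dots,L+n\}}\ }\widetilde Y_{L+n}(\varepsilon-L\hbar)\xrightarrow{\ \mathrm{ev}\ }\mathcal U_{L+n}(\varepsilon/\hbar-L).$$
The target is the completed enveloping algebra of $\widehat{\mathfrak{gl}}_{L+n}$ at the indicated level. The map $\pi_0$ is the evaluation map.

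**Theorem D.** If $\ell=\varepsilon/\hbar-L\ne0$, then $\ker\pi_L$ is generated by $c-\ell$. For every $\varepsilon$, any infinite family of the maps $\pi_L$ is jointly injective.

Thus $Y_n(\varepsilon)$ embeds in any projective limit compatible with these maps, which is the injectivity expected in [U2]. Theorem D concerns the uncompleted Yangian. I do not treat blocks of size one or the super case.

## 2. Preliminaries

### Definitions

Put $(x,y)=\operatorname{tr}xy$ and $\{x,y\}=xy+yx$. The Chevalley generators of $\widehat{\mathfrak{sl}}_n$ are $e_i=x_i^+$, $f_i=x_i^-$ and $h_i$, with $e_0=E_{n1}(1)$ and $f_0=E_{1n}(-1)$. The Cartan matrix is $(a_{ij})$. Let $\mathfrak h$ be the space of traceless diagonal matrices, and let $\hat{\mathfrak h}=\mathfrak h\oplus\mathbb Cc$. For a real root $\alpha$, let $x_\alpha$ be the corresponding $E_{ij}(s)$.

Attach to $Y_n(\varepsilon)$ the constants
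$$\kappa=\varepsilon+n\hbar/2,\qquad\gamma=\varepsilon(\varepsilon+n\hbar)/n .$$
For $n\ge3$, put $\kappa_{1,0}=\kappa_{0,n-1}=\kappa/2$ and $\kappa_{0,1}=\kappa_{n-1,0}=-\kappa/2$. In all other cases, including $n=2$, put $\kappa_{ij}=0$. Set
$$P^\pm_{ij}(x)=\begin{cases}(x\mp\hbar/2)^2-\kappa^2/4&\text{if }n=2,\ i\ne j,\\ x-\kappa_{ij}\pm a_{ij}\hbar/2&\text{otherwise.}\end{cases}$$

The algebra $Y_n(\varepsilon)$ has generators $X^\pm_{i,r},H_{i,r}$ for $i\in\mathbb Z/n$ and $r\ge0$. Those with $r=0$ are the Chevalley generators. With $H_i(v)=1+\hbar\sum_rH_{i,r}v^{-r-1}$, the relations are:

- **(Y1)** $[H_{i,r},H_{j,s}]=0$ and $[X^+_{i,r},X^-_{j,s}]=\delta_{ij}H_{i,r+s}$.
- **(Y2)** $P^\mp_{ij}(v-\sigma)H_i(v)X^\pm_{j,s}=P^\pm_{ij}(v-\sigma)X^\pm_{j,s}H_i(v)$.
- **(Y3)** $P^\mp_{ij}(\nabla)X^\pm_{i,r}X^\pm_{j,s}=P^\pm_{ij}(\nabla)X^\pm_{j,s}X^\pm_{i,r}$.
- **(Y4)** For $i\ne j$ and $b=1-a_{ij}$, the symmetrization in $r_1,\dots,r_b$ of $\operatorname{ad}X^\pm_{i,r_1}\cdots\operatorname{ad}X^\pm_{i,r_b}(X^\pm_{j,s})$ vanishes.

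Here $\sigma$ raises $s$ by one, and $\nabla$ is "raise $r$" minus "raise $s$".

For $n\ge3$ this is Ueda's algebra, with the spectral parameter at node $0$ shifted. His $X^\pm_{0,1}$ and $H_{0,1}$ are our $X^\pm_{0,1}+\frac\kappa2x_0^\pm$ and $H_{0,1}+\frac\kappa2h_0$. For $n=2$ it is the two-parameter Yangian of [K3, BT], with $\varepsilon_1+\varepsilon_2=\hbar$ and $\varepsilon_1-\varepsilon_2=\kappa$ in the notation of [K3].

Relation (Y2) gives
$$[T(h),X^\pm_{j,s}]=\pm(\alpha_j(h)\sigma+\mu_j(h))X^\pm_{j,s},\qquad \mu_j(h_i)=a_{ij}\kappa_{ij}.\tag{2}$$
Hence $\widehat{\mathfrak{sl}}_n$ and $T(\mathfrak h)$ generate $Y_n(\varepsilon)$.

### Two quoted theorems

**Minimalistic presentation** ([GNW, Theorem 2.13 and its two-parameter version]; see also [U4, §2]). For $n\ge3$, the algebra $Y_n(\varepsilon)$ is presented by $\widehat{\mathfrak{sl}}_n$ and the elements $X^\pm_{i,1},H_{i,1}$, subject to $[H_{i,1},H_{j,1}]=0$ and the following relations **(L)**:

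- **(L1)** $X^\pm_{i,1}$ and $H_{i,1}$ have $\hat{\mathfrak h}$-weights $\pm\alpha_i$ and $0$.
- **(L2)** $[X^+_{i,1},f_j]=[e_i,X^-_{j,1}]=\delta_{ij}H_{i,1}$.
- **(L3)** $[T(h_i),x_j^\pm]=\pm a_{ij}(X^\pm_{j,1}+\kappa_{ij}x_j^\pm)$.
- **(L4)** $[X^\pm_{i,1},x_j^\pm]-[x_i^\pm,X^\pm_{j,1}]=\pm\frac\hbar2a_{ij}\{x_i^\pm,x_j^\pm\}+\kappa_{ij}[x_i^\pm,x_j^\pm]$.

When we refer to (L) for $n=2$, we omit (L4) for $i\ne j$.

**Evaluation map** ([G], [K1, Theorem 3.8], normalized as in [U2, §5]). Let $\mathcal U_N(\ell)$ be the degreewise completion of the algebra generated by $x(k)$, $x\in\mathfrak{gl}_N$, with
$$[x(a),y(b)]=[x,y](a+b)+a\delta_{a+b,0}\big(\ell(x,y)+\operatorname{tr}x\operatorname{tr}y\big).$$
There is a homomorphism $\mathrm{ev}:Y\to\mathcal U_N(\varepsilon/\hbar)$ with $x(k)\mapsto x(k)$, $c\mapsto\varepsilon/\hbar$, and
$$\mathrm{ev}\,T(h_i)=\hbar(G_i-G_{i+1})-\tfrac{i\hbar}2h_i\qquad(1\le i<N),\tag{3}$$
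where
$$G_i=\tfrac12E_{ii}^2+\sum_{p<i}E_{ip}E_{pi}+\sum_{s\ge1}\sum_{p=1}^NE_{ip}(-s)E_{pi}(s).$$

### Degree, order and symbols

The generators $X^\pm_{0,r}$ have *degree* $\pm1$, and the others have degree $0$. Let $\mathcal I_r$ be the left ideal generated by the homogeneous elements of degree $>r$. The degreewise completion completes each homogeneous component with respect to these ideals. Multiplication of homogeneous components is continuous. So are graded homomorphisms and homogeneous derivations.

The generators $X^\pm_{i,r},H_{i,r}$ have *order* $r$. This defines a filtration $F_d$. By (2), $F_d$ is spanned by words in $\widehat{\mathfrak{sl}}_n$ and $T(\mathfrak h)$ with at most $d$ letters from $T(\mathfrak h)$. Let $\widetilde F_d$ and $\widetilde{\mathcal I}_r$ denote the closures in the completion.

Put $\mathcal O=\mathbb C[t^{\pm1},u]$. By [Ka], the universal central extension of $\mathfrak{sl}_n\otimes\mathcal O$ is
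$$\mathfrak t_n=\mathfrak{sl}_n\otimes\mathcal O\oplus\Omega^1_{\mathcal O}/d\mathcal O.$$
Its centre has basis $c=dt/t$ and $z_{k,r}=t^ku^r\,dt/t$ for $k\in\mathbb Z$, $r\ge1$. For $r+s>0$,
$$[xt^au^r,yt^bu^s]=[x,y]t^{a+b}u^{r+s}+(x,y)\frac{as-br}{r+s}z_{a+b,r+s}.\tag{4}$$
The exponents of $t$ and $u$ define degree and order on $\mathfrak t_n$. We write $[d]$ for the part of order $d$, and $\mathfrak t=\mathfrak t_N$.

**Lemma 1** (cf. [MRY]). For $n\ge2$, the Lie algebra $\mathfrak t_n$ is presented by $x^\pm_{i,r}=x_i^\pm u^r$ and $h_{i,r}=[x^+_{i,r},f_i]$, with relations
$$[h_{i,r},h_{j,s}]=0,\quad[h_{i,r},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,r+s},\quad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},$$
$$[x^\pm_{i,r},x^\pm_{i,s}]=0,\qquad(\operatorname{ad}x^\pm_{i,0})^{1-a_{ij}}x^\pm_{j,s}=0\quad(i\ne j).$$

*Proof.* The Lie algebra $\mathfrak s$ with this presentation is perfect and surjects onto $\mathfrak t_n$. Its positive and negative parts are generated by the $x^+_{i,r}$ and the $x^-_{i,r}$, respectively. The operators $\operatorname{ad}x^\pm_{i,0}$ are locally nilpotent, so the Weyl group permutes its weight spaces.

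A weight outside $\mathbb Z\delta$ has positive norm. Reducing its height by reflections makes it a multiple of a simple root. Now $\mathfrak s_{k\alpha_i}=0$ for $|k|\ge2$, and $\mathfrak s_{\pm\alpha_i}$ is spanned by the $x^\pm_{i,r}$. So the kernel of $\mathfrak s\to\mathfrak t_n$ has weights in $\mathbb Z\delta$. Being an ideal, it commutes with every $x^\pm_{i,r}$ and is central. It vanishes because $\mathfrak t_n$ is centrally closed and $\mathfrak s$ is perfect. ∎

The top-order parts of (Y1)–(Y4) imply these relations, so there is a surjection $U(\mathfrak t_n)\to\operatorname{gr}Y_n(\varepsilon)$. We say that $y\in\widetilde F_d$ *has symbol* $p\in U(\mathfrak t)[d]$ if $p$ maps to the class of $y$ in $\widetilde F_d/\widetilde F_{d-1}$. Uniqueness of symbols is proved in §5.

The next observation is the usual tool for finding centres of current algebras (cf. [MNO]).

**Lemma 2.** For $f\in S(\mathfrak t)$, let $V_f$ be the smallest subspace with $f\in S(V_f)$. Let $D$ be a linear operator on $\mathfrak t$, extended to a derivation. If $Df=0$ and $DV_f\cap V_f=0$, then $DV_f=0$.

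*Proof.* For a basis $v_i$ of $V_f$, we have $Df=\sum(\partial f/\partial v_i)Dv_i$. The partial derivatives are linearly independent, by minimality of $V_f$. ∎

## 3. Elements of order one

Let $n\ge2$. We work in a degreewise completed algebra that receives a graded homomorphism from $U(\widehat{\mathfrak{sl}}_n)$.

Choose dual weight bases $y_\nu$ and $y^\nu$ of the positive and negative nilpotent subalgebras, and put
$$K(x)=\tfrac\hbar2\sum_\nu y^\nu[x,y_\nu].$$
The sum of $y^\nu\otimes y_\nu$ over any $\alpha_j$-string of positive roots other than $\{\alpha_j\}$ is invariant under $e_j$ and $f_j$. Therefore $K$ preserves weights, and
$$[e_j,K(x)]=K([e_j,x])+\tfrac\hbar2h_j[x,e_j],\qquad[f_j,K(x)]=K([f_j,x])-\tfrac\hbar2f_j[x,h_j].\tag{5}$$

Given any elements $X^\pm_{i,1},H_{i,1}$, make the following change of variables, as in [GNW, §3]:
$$J(h_i)=T(h_i)+K(h_i),\quad J(e_i)=X^+_{i,1}+K(e_i)-\tfrac\hbar2h_ie_i,\quad J(f_i)=X^-_{i,1}+K(f_i).\tag{6}$$
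By (5),
$$\begin{aligned}
[J(e_i),f_j]-\delta_{ij}J(h_i)&=[X^+_{i,1},f_j]-\delta_{ij}H_{i,1},\\
[e_i,J(f_j)]-\delta_{ij}J(h_i)&=[e_i,X^-_{j,1}]-\delta_{ij}H_{i,1},\\
[J(h_i),x_j^\pm]\mp a_{ij}J(x_j^\pm)&=[T(h_i),x_j^\pm]\mp a_{ij}X^\pm_{j,1},\\
[J(x_i^\pm),x_j^\pm]-[x_i^\pm,J(x_j^\pm)]&=[X^\pm_{i,1},x_j^\pm]-[x_i^\pm,X^\pm_{j,1}]\mp\tfrac\hbar2a_{ij}\{x_i^\pm,x_j^\pm\}.
\end{aligned}$$
So (L) holds if and only if the elements (6) satisfy the relations **(L°)**, obtained from (L) by setting $\hbar=0$ and keeping the $\kappa_{ij}$.

Put $x\circ y=\{x,y\}-\frac2n(x,y)I$. A *$\kappa$-system* is a family of elements $\beta_b$ and $J_b(y)$, for $b\in\mathbb Z$ and linear in $y\in\mathfrak{sl}_n$, that commute with $c$ and satisfy
$$\begin{aligned}[x(a),J_b(y)]&=J_{a+b}([x,y])+a(x,y)\beta_{a+b}+\tfrac{a\kappa}2(x\circ y)(a+b),\\ [x(a),\beta_b]&=0.\end{aligned}\tag{7}$$
Applied to formal symbols, (7) defines an $\widehat{\mathfrak{sl}}_n$-module
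$$E'=\widehat{\mathfrak{sl}}_n\oplus\bigoplus_b\big(J_b(\mathfrak{sl}_n)\oplus\mathbb C\beta_b\big).$$
Indeed, the Jacobi identity follows from the invariance of $(\,,)$ and $\circ$ and the symmetry of $(x,y\circ z)$. By (4), $E'/\widehat{\mathfrak{sl}}_n\cong\mathfrak t_n[1]$.

Every $\kappa$-system gives a solution of (L°). Take $J=J_0$ on $e_i,f_i,h_i$ for $i\ne0$, and
$$\begin{gathered}J(e_0)=J_1(E_{n1}),\qquad J(f_0)=J_{-1}(E_{1n}),\\ J(h_0)=J_0(E_{nn}-E_{11})+\beta_0+\tfrac\kappa2E_{n1}\circ E_{1n}.\end{gathered}\tag{8}$$
This is checked by substitution in (7). For $n=2$ the product $\circ$ is zero. For $n\geq3$ the terms with $\kappa_{ij}$ come from the last summand of $J(h_0)$ and from the following identities and their transposes:
$$E_{n1}\circ h=(h_{11}+h_{nn})E_{n1},\qquad E_{n1}\circ E_{12}=E_{n2},\qquad E_{n1}\circ E_{n-1,n}=E_{n-1,1}.$$

For a $\kappa$-system and $h\in\mathfrak h$, we have $T(h)=J_0(h)-K(h)$. Hence, for $g\in\mathfrak h$ and $k\ne0$,
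$$\begin{aligned}[g(k),T(h)]={}&k(g,h)\beta_k+\tfrac{k\kappa}2(g\circ h)(k)\\&-\tfrac\hbar2\sum_{\alpha>0\text{ real}}\alpha(g)\alpha(h)\big(x_{-\alpha}x_{\alpha+k\delta}-x_{k\delta-\alpha}x_\alpha\big).\end{aligned}\tag{9}$$
The last sum telescopes to a finite sum. So $\beta_k$ lies in the algebra generated by $\widehat{\mathfrak{sl}}_n$ and $T(\mathfrak h)$.

**Lemma 3.** In $\widetilde Y$, the elements (6) come from a $\kappa$-system. The element $\beta_0$ is central. For $k\ne0$, the element $\beta_k$ has degree $k$ and symbol $z_{k,1}$.

*Proof.* Let $E$ be the module generated by the adjoint module $\widehat{\mathfrak{sl}}_N$ and symbols $J(x_i^\pm),J(h_i)$, subject to (L°). We have module maps $E\to\widetilde Y$ and $E\to E'$.

The quotient $E/\widehat{\mathfrak{sl}}_N$ satisfies all order-one relations of Lemma 1. Only the Serre relation is not already in (L°). To obtain it, choose $h$ with $\alpha_i(h)=0$ and $\alpha_j(h)=1$, which is possible since $N\ge3$. Then bracket $J(h)$ with the Serre relation of $\widehat{\mathfrak{sl}}_N$.

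Lemma 1 therefore provides an inverse to $E/\widehat{\mathfrak{sl}}_N\to\mathfrak t[1]$. Thus $E\cong E'$, which gives the system.

Summing the $J(h_i)$ gives $\beta_0\equiv T(c)$ modulo $\mathfrak h$. So $\beta_0$ commutes with $T(\mathfrak h)$ as well as with $\widehat{\mathfrak{sl}}_N$. The last assertion follows from (9) and (4). ∎

**Lemma 4.** For each $k\in\mathbb Z$, there is a continuous derivation $\partial_k$ of $\widetilde Y$, of degree $k$, with
$$\partial_k\widehat{\mathfrak{sl}}_N=0,\qquad\partial_kT(h)=h(k)\quad(h\in\mathfrak h).$$
It maps $\widetilde F_d$ to $\widetilde F_{d-1}$ and acts on symbols as $D_k=t^k\,\partial/\partial u$.

*Proof.* Define a derivation $Y\to\widetilde Y$ that kills $\widehat{\mathfrak{sl}}_N$ by
$$X^\pm_{i,1}\mapsto x_i^\pm t^k,\qquad H_{i,1}\mapsto[e_it^k,f_i].$$
This takes the relations (L) to identities in $\widehat{\mathfrak{sl}}_N$. It respects $[H_{i,1},H_{j,1}]=0$ trivially if $k=0$. If $k\neq0$, it does so because (9) is symmetric in $g$ and $h$. This covers node $0$ too, since by (8) the element $T(c)$ commutes with $\mathfrak h(k)$.

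Extend by continuity. The remaining claims can be checked on $\widehat{\mathfrak{sl}}_N$ and $T(\mathfrak h)$, where they are immediate. ∎

## 4. The block subalgebras

### 4.1. The system of a block

Let $B=\{L+1,\dots,L+n\}$ with $n\ge2$. Put $\varepsilon'=\varepsilon+L\hbar$, and let $\kappa',\gamma',K'$ refer to $Y_n(\varepsilon')$. Let $\eta_p=1$ for $p<B$ and $\eta_p=-1$ for $p>B$. Then $\kappa'=\kappa+\frac\hbar2\sum_{p\notin B}\eta_p$.

For $p\notin B$ and $y\in\mathfrak{sl}(B)$, set
$$Q_p^b(y)=\sum_{i,j\in B}y_{ij}\Big(\sum_{s\ge0}E_{pj}(b-s)E_{ip}(s)+\sum_{s<0}E_{ip}(s)E_{pj}(b-s)\Big).$$
Bracketing the factor $E_{ip}(s)$ with $x(a)$, for $x\in\mathfrak{sl}(B)$, moves the ordering threshold from $0$ to $a$. Restoring it gives
$$[x(a),Q_p^b(y)]=Q_p^{a+b}([x,y])+a\big(xy-(x,y)E_{pp}\big)(a+b)+\tbinom a2\delta_{a+b,0}(x,y)c.\tag{10}$$

Define
$$\begin{aligned}
J'_b(y)&=J_b(y)+\tfrac\hbar2\sum_{p\notin B}\eta_p\big(Q^b_p(y)+\tfrac b2y(b)\big)+\tfrac{L\hbar}2y(b),\\
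\beta^B_b&=\beta_b+\xi_B(b)+\delta_{b,0}\tfrac{(N-n)\hbar}4c,\\
\xi_B&=\tfrac{\varepsilon'}nI_B-\hbar\sum_{p<B}E_{pp}-\tfrac\varepsilon NI .
\end{aligned}\tag{11}$$
The matrix $\xi_B$ is traceless, and it also equals $\frac{\kappa'}nI_B-\frac\kappa NI-\frac\hbar2\sum_p\eta_pE_{pp}$. Adding (7) and (10) shows that $(J'_b,\beta^B_b)$ is a $\kappa'$-system for $\widehat{\mathfrak{sl}}(B)$.

By §3, this system gives a solution of (L) for $Y_n(\varepsilon')$. Its element $T(h)$, for $h\in\mathfrak h_B$, is $J'_0(h)-K'(h)$. Expanding $K(h)-K'(h)$ over the roots joining $B$ to its complement shows that this is the right side of (1).

### 4.2. A commuting family

Let $\mathfrak h^e=\hat{\mathfrak h}\oplus\mathbb C\mathsf d$, with $\alpha_j(\mathsf d)=\delta_{j0}$. By inspection of (Y1)–(Y4), there is a derivation $\mathsf D$ of $Y$ with
$$\mathsf DX^\pm_{j,r}=\pm\delta_{j0}X^\pm_{0,r+1},\qquad\mathsf DH_{j,r}=0 .$$
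Adjoin to $Y$ and $\widetilde Y$ an element $T(\mathsf d)$ with $\operatorname{ad}T(\mathsf d)=\mathsf D$. The elements $T(h)$, $h\in\mathfrak h^e$, commute, and (2) holds with $\mu_j(\mathsf d)=0$.

Fix a partition of $\{1,\dots,N\}$ into blocks, allowing size one. Let $\Sigma$ be the set of roots of $E_{pi}(s)$ with $s\ge1$ and $p$ in a later block than $i$. Put
$$\widehat T(h)=T(h)+\hbar\sum_{\alpha\in\Sigma}\alpha(h)x_{-\alpha}x_\alpha\qquad(h\in\mathfrak h^e).$$
For $h\in\mathfrak h_B$ this is the right side of (1). A *block simple root* is a simple root of one of the algebras $\widehat{\mathfrak{sl}}(B)$ with $|B|\geq2$.

**Lemma 5.** The elements $\widehat T(h)$ commute. For a block simple root $\theta$:

(a) If $\theta(h)=0$, then $[\widehat T(h),x_{\pm\theta}]=\pm\mu x_{\pm\theta}$ for some scalar $\mu$.

(b) If $\theta(h)=1$, then $X^\pm_{\theta,r}=(\pm\operatorname{ad}\widehat T(h))^rx_{\pm\theta}$ and $H_{\theta,r}=[X^+_{\theta,r},x_{-\theta}]$ satisfy (Y1)–(Y3) for a single node.

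*Proof.* We take a limit of the braid automorphisms of [GNW, K2]. Limits along affine translations also appear in [DPSSV].

The operators $\operatorname{ad}x_i^\pm$ are locally nilpotent on the extended algebra, by (2) and (L4). So $\tau_i=e^{\operatorname{ad}e_i}e^{-\operatorname{ad}f_i}e^{\operatorname{ad}e_i}$ is an automorphism.

If $\alpha_i(h)=0$, then $\tau_i$ fixes $T(h)-\frac12\mu_i(h)h_i$. The weight-zero element $U=T(h_i)+\frac\hbar2\{e_i,f_i\}$ satisfies $[f_i,[e_i,U]]=2U$, so $\tau_iU=-U$. These two cases give
$$\tau_iT(s_ih)\equiv T(h)+\hbar\alpha_i(h)f_ie_i\pmod{\hat{\mathfrak h}}.$$
Induction along a reduced word for $w$ now gives
$$\tau_wT(w^{-1}h)\equiv T_w(h):=T(h)+\hbar\sum_{\alpha>0,\ w^{-1}\alpha<0}\alpha(h)x_{-\alpha}x_\alpha\pmod{\hat{\mathfrak h}}.$$
The single-node relations are invariant under $\sigma\mapsto\sigma+\text{const}$. Hence, if $w^{-1}\theta$ is simple, all assertions of the lemma hold with $T_w$ in place of $\widehat T$.

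Regard the root of $E_{ij}(s)$ as the affine function $\lambda_j-\lambda_i+s$ on $\mathbb R^N$. Choose an alcove that has $\theta=0$ as a wall and on which all block simple roots are positive. Translate it by adding $aM$ to the coordinates in the $a$-th block, where $M\in\mathbb N$. Both properties persist.

Let $w_M$ carry the fundamental alcove to this translate. Then $w_M^{-1}\theta$ is simple. For large $M$, the sets $\{\alpha>0:w_M^{-1}\alpha<0\}$ increase to $\Sigma$. Thus $\widehat T(h)-T_{w_M}(h)\to0$. All assertions pass to the limit; for (a), use that finite-dimensional subspaces are closed. ∎

### 4.3. Consequences

Define the $X^\pm_{\theta,r}$ using an element $h\in\mathfrak h_B$, where $B$ is the block of $\theta$. Lemma 5 gives linear forms $\mu_\theta$ with
$$[\widehat T(h),X^\pm_{\theta,r}]=\pm\big(\theta(h)X^\pm_{\theta,r+1}+\mu_\theta(h)X^\pm_{\theta,r}\big)\qquad(h\in\mathfrak h^e).\tag{12}$$
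Two distinct block simple roots are linearly independent on $\mathfrak h^e$, even in a block of size two. Applying (12) with $\theta(h)=1$ and $\theta'(h)=0$ proves the following.

**Shift principle.** Let $\theta\ne\theta'$ and fix a sign for each. Suppose an identity is linear in the $X_{\theta,r}$ and homogeneous in the $X_{\theta',s}$. Then it remains true when $r$ is raised by one throughout.

Let $A_B$ be the algebra generated by $\widehat{\mathfrak{sl}}(B)$ and $\widehat T(\mathfrak h_B)$. It has the following properties.

- It is generated by its elements $X^\pm_{\theta,r}$, by (L2) and (L3) for the block.
- It commutes with the algebras of the other blocks, by the shift principle.
- It is stable under every $\partial_k$ and, by (12), under $\widehat{\mathsf D}=\operatorname{ad}\widehat T(\mathsf d)$.
- It contains $\beta^B_k$ for $k\ne0$, by (9).

**Existence of $\Psi_B$ for $n\ge3$.** The relations (L) were proved in §4.1. By (8) and (11), the proposed images of the $T(h_i)$, including $i=0$, lie in $\widehat T(\mathfrak h_B)+\hat{\mathfrak h}+\mathbb C\beta_0$. They commute by Lemmas 3 and 5, so the minimalistic presentation gives $\Psi_B$.

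Its image is $A_B$. It intertwines the derivations $\partial_k$, as one sees on generators. By (9), it sends $\beta_k$ to $\beta^B_k$ for $k\ne0$.

## 5. Faithfulness and a Heisenberg relation

Since $N\ge3$, the maps $\pi_L$ are now defined on $Y$. They extend by continuity to $\widetilde Y$.

**Proposition 6.** Let $\ell=\varepsilon/\hbar-L\ne0$. If $y\in\widetilde F_d$ has symbol $p$ and $\pi_L(y)=0$, then $p\in(c-\ell)U(\mathfrak t)$.

*Proof.* The formula $\partial_kE_{ij}(s)=\hbar^{-1}\delta_{ij}\delta_{s+k,0}$ defines a derivation of the target, and $\partial_kG_i=\hbar^{-1}E_{ii}(k)$. By (3), the map $\mathrm{ev}$ intertwines the derivations $\partial_k$. Hence so does $\pi_L$, and its kernel is stable under all $\partial_k$.

We claim that an element of $U(\mathfrak t)/(c-\ell)$ killed by all $D_k$ has order zero. By symmetrization, represent it by a polynomial $f$ that does not involve $c$. For large $k$, the polynomial $D_kf$ does not involve $c$ either, and $D_kV_f\cap V_f=0$ for degree reasons. Moreover,
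$$D_k(xt^au^r)=r\,xt^{a+k}u^{r-1},\qquad D_kz_{a,r}=r\,z_{a+k,r-1}\ \ (r\ge2),\qquad D_kz_{a,1}=\delta_{a+k,0}c.$$
By Lemma 2, $f$ involves only $\widehat{\mathfrak{sl}}_N$ and the $z_{a,1}$. For every $k$ we then have $0=D_kf=\ell\,\partial f/\partial z_{-k,1}$. This proves the claim.

Suppose $p\notin(c-\ell)$. By the claim, some $p_0=D_{k_1}\cdots D_{k_d}p\in U(\widehat{\mathfrak{sl}}_N)$ is nonzero modulo $c-\ell$. Its image in $\widetilde Y$ is $\partial_{k_1}\cdots\partial_{k_d}y$, which lies in $\ker\pi_L$. But $U(\widehat{\mathfrak{sl}}_N)/(c-\ell)$ embeds in $\mathcal U_{L+N}(\ell)$ by the ordinary PBW theorem. This is a contradiction. ∎

**Corollary 7.** The map $U(\mathfrak t)\to\bigoplus_d\widetilde F_d/\widetilde F_{d-1}$ is injective. Hence $\operatorname{gr}Y=U(\mathfrak t)$, and $Y$ embeds in $\widetilde Y$. The maps $\pi_L$ are jointly injective on $Y$.

*Proof.* A nonzero $p$ is divisible by only finitely many elements $c-\ell$. Apply Proposition 6 for all $L$ with $\ell\neq0$, first to $y=0$ and then to an element of the joint kernel. ∎

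PBW theorems for affine Yangians are known [G, GRW, YZ]. We will need this completed form.

**Lemma 8.** For a block of size $n\ge2$, $h\in\mathfrak h_B$ and $k\ne0$,
$$[\beta^B_k,\widehat T(h)]=k\gamma'h(k).\tag{13}$$
In particular, taking $B=\{1,\dots,N\}$, we have $\operatorname{ad}\beta_k=k\gamma\,\partial_k$ on $\widetilde Y$.

*Proof.* Put
$$\rho(h)=[\beta_k,J_0(h)]-k\gamma h(k),\qquad\rho_B(h)=[\beta^B_k,J'_0(h)]-k\gamma'h(k).$$
Since $\beta^B_k$ commutes with $K'(h)$, equation (13) says that $\rho_B(h)=0$. For the same reason, $\rho(h)=[\beta_k,T(h)]-k\gamma h(k)$ lies in $Y$.

*Step 1: $\rho_B(h)=\rho(h)$.* Let
$$Q_{ip}=\sum_{s\ge0}E_{pi}(-s)E_{ip}(s)+\sum_{s\ge1}E_{ip}(-s)E_{pi}(s).$$
For $g\in\mathfrak h$ and $i\ne p$, telescoping gives
$$[g(k),Q_{ip}]=k(g_{ii}-g_{pp})(E_{ii}-E_{pp})(k).\tag{14}$$
By (7), (11) and (14),
$$[\xi_B(k),J'_0(h)]=k\Big(\frac{\kappa'\varepsilon'}n-\frac{\kappa\varepsilon}N+\frac{L\hbar^2}2\Big)h(k)=k(\gamma'-\gamma)h(k).$$
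Also $\beta_k$ commutes with $J'_0(h)-J_0(h)$. This proves Step 1.

*Step 2: $\mathrm{ev}\,\rho(h)=0$ for all $h\in\mathfrak h$.* Adding $K(h)$ to (3) gives
$$\mathrm{ev}\,J_0(h)=\tfrac\hbar2\sum_{i,p=1}^Nh_{ii}Q_{ip}.$$
We have $[h(k),Q_{ii}]=2k\frac\varepsilon\hbar h_{ii}E_{ii}(k)$. Together with (14), this gives
$$[h(k),\mathrm{ev}\,J_0(h)]=k\big(\kappa h^2-\tfrac\hbar2(h,h)I\big)(k),$$
where $h^2$ is the matrix square. Comparison with (7) yields $\mathrm{ev}\,\beta_k=\frac\varepsilon NI(k)$. In the target, $\operatorname{ad}I(k)=k(\varepsilon+N\hbar)\partial_k$. This proves Step 2.

*Step 3.* Apply Steps 1 and 2 in $\widetilde Y_{L+N}(\varepsilon-L\hbar)$, with the block $\{L+1,\dots,L+N\}$. They give $\pi_L(\rho(h))=0$ for every $L$. By Corollary 7, $\rho(h)=0$. Step 1 now gives $\rho_B(h)=0$. ∎

## 6. Proofs of Theorems A and D

### Blocks of size two

Let $|B|=2$. In this subsection the generators refer to the block, whose simple roots are $\theta_0,\theta_1$. Put $h=h_1$. Define $X^\pm_{i,r}$ and $H_{i,r}$ by Lemma 5(b), using $h/2$ for $\theta_1$ and $-h/2$ for $\theta_0$.

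All single-node relations hold by that lemma. By (L2) and (L3), the elements of order one agree with those of §4.1, so they satisfy (L). For $i\ne j$, the shift principle gives $[X^+_{i,r},X^-_{j,s}]=0$. We check the other relations with $i\neq j$.

*Relation (Y3).* On expressions bilinear in $X^\pm_{0,r}$ and $X^\pm_{1,s}$, the derivation $\operatorname{ad}\widehat T(h)$ acts as $\mp2\nabla$. Also $h(\pm1)=\mp[x_0^\pm,x_1^\pm]$. Telescoping (9), with $g=h$ and $k=\pm1$, gives
$$[h(\pm1),\widehat T(h)]=\pm2\beta^B_{\pm1}\pm2\hbar\{x_0^\pm,x_1^\pm\}.$$
Therefore
$$\beta^B_{\pm1}=\mp\nabla[X^\pm_{0,0},X^\pm_{1,0}]-\hbar\{X^\pm_{0,0},X^\pm_{1,0}\}.\tag{15}$$
Substituting (15) in (13) gives
$$\big(\nabla^2-\tfrac{\gamma'}2\big)[X^\pm_{0,0},X^\pm_{1,0}]\pm\hbar\nabla\{X^\pm_{0,0},X^\pm_{1,0}\}=0.\tag{16}$$
Since $\gamma'/2=(\kappa'^2-\hbar^2)/4$, this is (Y3) for $r=s=0$. The shift principle gives it for all $r,s$. The relations for $(i,j)=(1,0)$ are the same as those for $(0,1)$.

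*Relation (Y2).* The coefficients of negative powers of $v$ follow by bracketing (Y3) with $x_i^\mp$. The remaining coefficients say that
$$[h_i,X^\pm_{j,s}]=\mp2X^\pm_{j,s},\qquad[H_{i,1}-\tfrac\hbar2h_i^2,X^\pm_{j,s}]=\mp2X^\pm_{j,s+1}.$$
These hold for $s=0$ by (L). They follow for all $s$ on applying $\operatorname{ad}\widehat T(h)$, which kills every $H_{i,r}$.

*The remaining relations.* We use Levendorskii's logarithm argument [L]. By (Y2),
$$[\log H_i(v),X^\pm_{j,s}]=\pm\log\frac{P^+_{ij}(v-\sigma)}{P^-_{ij}(v-\sigma)}\,X^\pm_{j,s}\qquad\text{for all }i,j.\tag{17}$$
The bracket $[X^+_{j,a},X^-_{j,b}]$ depends only on $a+b$. Hence (17) implies $[\log H_i(v),H_{j,s}]=0$, which completes (Y1).

For (Y4), consider the polynomials in the four index shifts $\sigma_1,\sigma_2,\sigma_3,\sigma$ that annihilate
$$[X^\pm_{i,0},[X^\pm_{i,0},[X^\pm_{i,0},X^\pm_{j,0}]]].$$
They form a vector space containing $1$. It is stable under multiplication by $\sigma$, by the shift principle.

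The coefficient of $v^{-r-1}$ in $\log\frac{v-x+\hbar}{v-x-\hbar}$ is a polynomial in $x$ with leading term $2\hbar x^r$. By (17) and induction on $r$, the space is also stable under multiplication by $\sigma_1^r+\sigma_2^r+\sigma_3^r$. It therefore contains every polynomial symmetric in $\sigma_1,\sigma_2,\sigma_3$. This is (Y4), so $\Psi_B$ exists.

### Injectivity

Let $n\ge2$, and let $\mathfrak t_B\cong\mathfrak t_n$ be the sum of $\mathfrak{sl}(B)\otimes\mathcal O$ and the centre of $\mathfrak t$. By (1), $\Psi_B$ is filtered and acts on symbols as the inclusion $U(\mathfrak t_B)\subset U(\mathfrak t)$.

By Corollary 7, $\operatorname{gr}Y_n(\varepsilon')=U(\mathfrak t_n)$ and $\Psi_B$ is injective. Commutativity was proved in §4.3. This proves Theorem A. ∎

### Proof of Theorem D

Suppose $\ell\ne0$, and let $y\in F_d\cap\ker\pi_L$ have symbol $p\in U(\mathfrak t_n)$. Apply Proposition 6 to $\Psi_B(y)$ and the evaluation map of $Y_{L+n}(\varepsilon-L\hbar)$. It shows that $c-\ell$ divides $p$ in $U(\mathfrak t_{L+n})$, and hence in $U(\mathfrak t_n)$.

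Subtracting a multiple of $c-\ell$ therefore lowers the order of $y$. By induction, $y\in(c-\ell)$. The reverse inclusion is clear. Joint injectivity follows because a nonzero symbol has only finitely many divisors $c-\ell$. ∎

## 7. Proof of Theorem B

Use the partition $B_1<\dots<B_q$ to define $\widehat{\mathsf D}$. It differs from $\mathsf D$ by the adjoint action of an element of $\widetilde F_0$. So it maps $\widetilde F_d$ to $\widetilde F_{d+1}$ and acts on symbols as $ut\,\partial/\partial t$.

Identify the $a$-th factor with $A_{B_a}$, and define
$$Z^a_{k,r}=\partial_{k-1}\widehat{\mathsf D}^{\,r}\beta_1^{B_a}\in A_{B_a}\qquad(k\in\mathbb Z,\ r\ge1).\tag{18}$$
The operator $ut\,\partial/\partial t$ sends $z_{1,r}$ to $\frac r{r+1}z_{1,r+1}$. Hence $Z^a_{k,r}$ has order $r$ and symbol $z_{k,r}$. Similarly, for $g\in\mathfrak h$,
$$\partial_{k-1}\widehat{\mathsf D}^{\,r}g(1)\in\widetilde F_{r-1}\quad\text{has symbol}\quad r\,g\,t^ku^{r-1}.\tag{19}$$

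By (11),
$$\zeta_a:=\xi_{B_{a+1}}-\xi_{B_a}=\varepsilon_a\Big(\frac{I_{B_{a+1}}}{n_{a+1}}-\frac{I_{B_a}}{n_a}\Big).$$
So, in $\widetilde Y$,
$$Z^{a+1}_{k,r}-Z^a_{k,r}=\partial_{k-1}\widehat{\mathsf D}^{\,r}\zeta_a(1).\tag{20}$$

Consider first the tensor product $\bigotimes_aA_{B_a}$ over $\mathbb C$. Its associated graded algebra is $U(\bigoplus_a\mathfrak t_{B_a})$. It therefore has a basis of ordered monomials in the following elements, where superscripts indicate tensor factors:

1. lifts of the $xt^ku^r$, with $x$ running over a basis of each $\mathfrak{sl}(B_a)$, together with $c^1$ and the $Z^1_{k,r}$;
2. the differences $Z^{a+1}_{k,r}-Z^a_{k,r}$ with $\varepsilon_a\ne0$;
3. the differences $Z^{a+1}_{k,r}-Z^a_{k,r}$ with $\varepsilon_a=0$, together with all $c^{a+1}-c^a$.

The elements of type 3 map to zero, by (20).

The nonzero $\zeta_a$ are linearly independent modulo $\bigoplus_a\mathfrak{sl}(B_a)$. By (19) and (20), the images of the elements of types 1 and 2 therefore have linearly independent symbols in $\mathfrak t$. Here the image of an element of type 2 is taken in order $r-1$. By Corollary 7 and the PBW theorem for $\mathfrak t$, the ordered monomials in these images are linearly independent in $\widetilde Y$.

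The kernel is thus exactly the ideal generated by the elements of type 3. Dividing by the central elements $c^{a+1}-c^a$ gives the asserted kernel. The basis shows that the remaining elements of type 3 are nonzero in this quotient. This proves the injectivity criterion.

Finally, suppose $\varepsilon_a=0$ and $b\in\{a,a+1\}$. The constant $\gamma'=\varepsilon_{b-1}\varepsilon_b/n_b$ vanishes, so $\beta_1^{B_b}$ is central in $A_{B_b}$ by Lemma 8. Derivations preserve the centre, so all $Z^b_{k,r}$ are central. Together with $c$ they are algebraically independent, as their symbols show.

Conversely, the symbol of a central element commutes with $xu^M$ for all $x\in\mathfrak{sl}(B_b)$. After symmetrization, Lemma 2 with $M$ large shows that this symbol is a polynomial in $c$ and the $z_{k,r}$. Induction on the order shows that $c$ and the $Z^b_{k,r}$ generate the centre. ∎

## 8. Proof of Theorem C

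Write $\{B,B'\}=\{B_1,B_2\}$, and write $Z^B_{k,r}$ for the elements (18) of the block $B$. By (11),
$$\xi_{B_1}=\frac{m\varepsilon}N\omega,\qquad\xi_{B_2}=-\frac{n(\varepsilon+N\hbar)}N\omega .$$
So the excluded parameter for $A_B$ is exactly the case $\xi_B=0$. Define $C$ and $\mathfrak c$ as follows.

- If $\xi_B\ne0$, put $C=A_{B'}[\omega]$ and $\mathfrak c=\mathfrak t_{B'}\oplus\mathbb C\omega$.
- If $\xi_B=0$, let $C$ be generated by $A_{B'}[\omega]$ and the centre of $Y$, and put $\mathfrak c=\mathfrak t_{B'}\oplus\omega\mathcal O$.

The closure of $C$ centralizes $A_B$. We prove the converse.

Choose a basis of $\mathfrak{sl}_N$ containing $\omega$ and a basis of $\mathfrak{sl}(B')$. Then the $xt^ku^r$, the $z_{k,r}$ and $c$ form a basis of $\mathfrak t$ that contains a basis of $\mathfrak c$.

Every basis vector of $\mathfrak c$ is the symbol of an element of $C$ of the same degree. Only the case $\xi_B=0$ needs comment. There $\gamma=0$ and $\xi_{B'}\ne0$, and $\beta_1$ is central by Lemma 8. Thus
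$$\partial_{k-1}\widehat{\mathsf D}^{\,r}\xi_{B'}(1)=Z^{B'}_{k,r}-\partial_{k-1}\mathsf D^r\beta_1\in C,$$
and (19) applies.

### Step 1: expansions in $\widetilde Y$

Arrange the basis of $\mathfrak t$ in a total order with nondecreasing degrees. Lift each basis vector to an element of $Y$ of the same degree and order. The ordered monomials in these lifts form a basis of $Y$.

The *tail* of an ordered monomial is the product of its factors of positive degree. The *depth* of any word is the largest degree of a suffix, the empty suffix included. For an ordered monomial this is the degree of its tail.

The ideal $\mathcal I_r$ is spanned by words of depth $>r$. A straightening step $xy=yx+[x,y]$ with $\deg x\ge\deg y$ never lowers depth, because $\deg y\le\max(0,\deg x+\deg y)$. Straightening terminates, by induction on order, length and the number of inversions. So $\mathcal I_r$ is spanned by the ordered monomials of depth $>r$.

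Consequently, each homogeneous element of $\widetilde Y$ has a unique expansion in ordered monomials, with finitely many terms of each depth. It lies in $\widetilde F_d$ exactly when all its terms have order at most $d$.

### Step 2: test elements

Let $v=xu^M$ with $x\in\mathfrak{sl}(B)$. If $\xi_B\ne0$, also allow $v=\omega u^M$ and $v=\omega tu^M$. We claim that there is an element $a_v\in A_B$, of the same degree as $v$, such that $\operatorname{ad}a_v$ maps $\widetilde F_d$ to $\widetilde F_{d+M}$ and acts on symbols as $\operatorname{ad}v$.

For $v=xu^M$, take a lift. For $v=\omega t^ku^M$, take a scalar multiple of
$$Z^B_{k,M+1}=\partial_{k-1}\widehat{\mathsf D}^{M+1}\xi_B(1)+\partial_{k-1}\widehat{\mathsf D}^{M+1}\beta_1 .$$
By (19), the first summand has order $M$ and symbol a nonzero multiple of $v$. By Lemma 8, the adjoint action of the second summand is
$$\gamma\,[\partial_{k-1},(\operatorname{ad}\widehat{\mathsf D})^{M+1}\partial_1],$$
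which raises order by at most $M-1$. This proves the claim.

### Step 3: leading terms

The centralizer is graded, so let $y\ne0$ be a homogeneous element of it. Let $r$ be the least depth in its expansion. Write $y=y'+y''$, where $y'$ is the finite part of depth $r$.

Among the terms of $y'$ of largest order $d$, take those of largest length $l$. Regard their sum as a polynomial $f\in S(\mathfrak t)$. We claim that $f\in S(\mathfrak c)$.

By Step 2, the terms of order $d+M$ and length $l$ in $[a_v,y']$ are given by the polynomial $(\operatorname{ad}v)f$.

Suppose first that $v$ has degree $0$. Then all these terms have depth $r$. But $[a_v,y']=-[a_v,y'']$ lies in $\widetilde{\mathcal I}_r$. Hence $(\operatorname{ad}v)f=0$.

Lemma 2, applied to $v=xu^M$ with $M$ large, now gives $V_f\subset\mathfrak t_{B'}\oplus\omega\mathcal O$. This proves the claim if $\xi_B=0$.

If $\xi_B\ne0$, apply Lemma 2 also to $v=\omega u^M$. By (4), we get $V_f\subset\mathfrak t_{B'}\oplus\omega\mathbb C[u]$. Finally take $v=\omega tu^M$. By (4),
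$$(\operatorname{ad}v)f=(\omega,\omega)\sum_{s\ge1}\frac s{M+s}\,z_{1,M+s}\,\frac{\partial f}{\partial(\omega u^s)}.\tag{21}$$
Every monomial in (21) has depth $r+1$, and its tail contains some $z_{1,M+s}$.

We show that, for large $M$, none of these monomials occurs in $[a_v,y'']$. Since $a_v$ has degree $1$, we have $y''a_v\in\widetilde{\mathcal I}_{r+1}$. Modulo $\widetilde{\mathcal I}_{r+1}$, only the finitely many monomials of $y''$ of depth $r+1$ contribute to $a_vy''$.

Write such a monomial as $\mathsf m_-\mathsf m_+$, with tail $\mathsf m_+$, and expand $a_v\mathsf m_-$. Its terms of positive depth, multiplied by $\mathsf m_+$, lie in $\widetilde{\mathcal I}_{r+1}$. Its terms of depth zero give ordered monomials with the same tail $\mathsf m_+$.

So the tails of degree $r+1$ occurring in $[a_v,y'']$ belong to a finite set independent of $M$. For large $M$, none of them contains any $z_{1,M+s}$. Since $[a_v,y]=0$, the polynomial (21) must vanish. Hence $f$ involves no $\omega u^s$ with $s\ge1$, and the claim follows.

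### Step 4: approximation

In the ordered monomials of $f$, replace each factor by an element of $C$ with the same degree, order and symbol. The resulting element $y_C\in C$ has no terms of depth $<r$, since each product ends in an element of degree $r$. It agrees with the chosen terms of $y'$ modulo $\widetilde F_{d-1}$.

Thus $y-y_C$ centralizes $A_B$ and has no terms of depth $<r$. Its part of depth $r$ is either zero or has a lexicographically smaller pair $(d,l)$. Finitely many such steps remove the part of depth $r$.

Continuing, we obtain $y\in C+\widetilde{\mathcal I}_s$ for every $s$. Therefore $y$ lies in the closure of $C$. ∎

## References

- [BT] M. Bershtein, A. Tsymbaliuk, *Homomorphisms between different quantum toroidal and affine Yangian algebras*, J. Pure Appl. Algebra 223 (2019).
- [DPSSV] D.-E. Diaconescu, M. Porta, F. Sala, O. Schiffmann, E. Vasserot, *Cohomological Hall algebras of one-dimensional sheaves on surfaces and Yangians*, arXiv:2603.03386.
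- [FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Branching rules for quantum toroidal $\mathfrak{gl}_n$*, Adv. Math. 300 (2016).
- [G] N. Guay, *Affine Yangians and deformed double current algebras in type A*, Adv. Math. 211 (2007).
- [GNW] N. Guay, H. Nakajima, C. Wendlandt, *Coproduct for Yangians of affine Kac–Moody algebras*, Adv. Math. 338 (2018).
- [GRW] N. Guay, V. Regelskis, C. Wendlandt, *Vertex representations for Yangians of Kac–Moody algebras*, J. Éc. polytech. Math. 6 (2019).
- [Ka] C. Kassel, *Kähler differentials and coverings of complex simple Lie algebras extended over a commutative algebra*, J. Pure Appl. Algebra 34 (1984).
- [K1] R. Kodera, *On Guay's evaluation map for affine Yangians*, corrected version, arXiv:1806.09884.
- [K2] R. Kodera, *Braid group action on affine Yangian*, SIGMA 15 (2019), 020.
- [K3] R. Kodera, *Affine Yangian action on the Fock space*, Publ. RIMS 55 (2019).
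- [L] S. Levendorskii, *On generators and defining relations of Yangians*, J. Geom. Phys. 12 (1993).
- [MNO] A. Molev, M. Nazarov, G. Olshanski, *Yangians and classical Lie algebras*, Russian Math. Surveys 51 (1996).
- [MRY] R. Moody, S. Eswara Rao, T. Yokonuma, *Toroidal Lie algebras and vertex representations*, Geom. Dedicata 35 (1990).
- [U1] M. Ueda, *A homomorphism from the affine Yangian $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}(n))$ to the affine Yangian $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}(n+1))$*, arXiv:2312.09933.
- [U2] M. Ueda, *Two homomorphisms from the affine Yangian associated with $\widehat{\mathfrak{sl}}(n)$ to the affine Yangian associated with $\widehat{\mathfrak{sl}}(n+1)$*, arXiv:2404.10923.
- [U3] M. Ueda, *Commuting subalgebras of affine super Yangians arising from edge contractions*, SIGMA 22 (2026), 007.
- [U4] M. Ueda, *The images of the higher generators via the evaluation map for the affine Yangian of type A*, arXiv:2602.04117.
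- [YZ] Y. Yang, G. Zhao, *The PBW theorem for the affine Yangians*, arXiv:1804.04375.
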